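\documentclass[onecolumn,amsmath,amssymb,aps,notitlepage]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Cay}{\mathcal C}
\newcommand{\Sob}{\mathcal H}
\newcommand{\bad}{\mathbf 1_{\rm bad}}
\newcommand{\tO}{\widetilde O}

\begin{document}

\title{Real-Space Chemistry at the Continuum Limit:\\
A Fault-Tolerant Algorithm with $\eta^{7/5+o(1)}$ Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Real-space quantum algorithms pay for the Coulomb cusps through powers of the inverse grid spacing. Adaptive grids and transcorrelation reduce the number of grid points, but their cost bounds retain these powers. We give an algorithm for the exact continuum ground-state energy of a neutral molecule with $\eta$ electrons and bounded nuclear charge density. Given an initial state of constant overlap, it reaches total error $\epsilon$ with $\eta^{7/5}/\epsilon$ gates and depth $\eta^{2/5}/\epsilon$, up to an arbitrarily small power of $\eta/\epsilon$. It uses $\tO(\eta)$ qubits and needs neither a spectral gap nor quantum random access memory. The best earlier real-space bound grows as $\eta^{5/3}/\epsilon$ even at fixed resolution. We split the Hamiltonian exactly into a coarse lattice operator and two cusp terms, one diagonal in momentum and one in position. We prove that the cusp terms have norm $\eta^{2/5+o(1)}$ on low-energy states, and recombine the three parts by Cayley transforms at a cost proportional to this norm.
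\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and Motivation}

First quantization stores $\eta$ electrons on $N$ grid points in $O(\eta\log N)$ qubits~\cite{kassal,babbush,su}. A fine grid therefore costs little memory. It does cost gates, because the kinetic and Coulomb operators grow as the spacing shrinks. The spacing must shrink because the wavefunction has cusps where particles meet~\cite{kato}.

Feniou \textit{et al.}~\cite{feniou} attacked this difficulty with molecule-adapted Voronoi grids, and with a transcorrelated Hamiltonian treated by non-Hermitian eigenvalue estimation~\cite{lowsu}. Their block-encoding normalization grows as $\eta/h^2+\eta^2/h$, where $h$ is the smallest spacing. Transcorrelation adds a term $\eta^3$ and a conditioning factor $\alpha_U$; such overheads have since been studied in Refs.~\cite{uvarov,hong}. The total cost of reaching a given accuracy in the continuum was left open.

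Other work has lowered the cost on uniform grids, through a quantum fast multipole method~\cite{fmm} and through spectral amplification~\cite{sossa}. The discretization error of the energy is now known to be $O(h^3)$ for a fixed system; see Ref.~\cite{basis}, which also reports independent work by Fang and Zhang. For a fixed basis of atomic orbitals, G\"unther and Harrow obtained sublinear circuit depth~\cite{gunther}.

In this work we bound the total cost, discretization error included, and improve on the real-space bounds above in both $\eta$ and $\epsilon$. We simulate a lattice Hamiltonian whose spacing $\delta\approx\eta^{-1/5}$ does not depend on $\epsilon$. Everything that this lattice misses is kept in two unbounded operators, which we call the cusp terms. They matter only during close encounters, which are rare in low-energy states. The algorithm pays for their size on those states.

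\subsection{Problem Statement}

In atomic units and with clamped nuclei, the Hamiltonian is
\begin{equation}
H=T+V,\qquad T=\frac12\sum_{i=1}^{\eta}|p_i|^2,\qquad
V=\sum_{i<j}\frac1{|x_i-x_j|}-\sum_{i,\alpha}\frac{Z_\alpha}{|x_i-R_\alpha|},
\end{equation}
where $x_i\in\mathbb R^3$ and $p_i=-i\nabla_i$. It acts on antisymmetric wavefunctions with spin and is self-adjoint on the Sobolev space $\Sob^2$. Let $E$ be the bottom of its spectrum. For $0<\epsilon,\gamma\le1$ put $\Xi=\eta/(\epsilon\gamma)$. We make three assumptions.
\begin{enumerate}
\item[(i)] The $Z_\alpha$ are positive integers with $\sum_\alpha Z_\alpha=\eta\ge2$.
\item[(ii)] Every ball of radius one contains nuclear charge at most a constant $Z_0$.
\item[(iii)] A given circuit prepares an antisymmetric unit vector $\phi$ with $\|\mathbf 1(H\le E+\epsilon/2)\phi\|\ge\gamma$. Here $\phi$ is a state on a dyadic cubic grid, read as a function that is constant on each cell. Grid coordinates and nuclear positions are fixed-point numbers of $O(\log\Xi)$ bits.
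\end{enumerate}
Overlap $\gamma$ with a ground state suffices for (iii).

\begin{theorem}\label{thm:main}
Fix $\kappa>0$. Under (i)--(iii), a quantum algorithm estimates $E$ to additive error $\epsilon$, with probability at least $2/3$, using
\begin{equation}
O\!\left(\frac{\eta^{7/5}}{\epsilon\,\gamma^3}\,\Xi^\kappa\right)\ \text{one- and two-qubit gates in depth}\ \
O\!\left(\frac{\eta^{2/5}}{\epsilon\,\gamma^3}\,\Xi^\kappa\right)
\end{equation}
on $\tO(\eta)$ qubits, together with $\tO(1/\gamma)$ calls to the preparation of $\phi$ and its inverse.
\end{theorem}

The notation $\tO$ hides powers of $\log\Xi$, and gates may act on any pair of qubits. We write $a\lesssim b$ for $a\le Cb$. Constants $c,C$ may depend on $Z_0$ and $\kappa$, but not otherwise on the molecule. We take $\kappa<1/2$ and set $\Lambda=(\log_2\eta)^2$ and $\jb{x}=(1+|x|^2)^{1/2}$.

\subsection{Relation to Earlier First-Quantized Algorithms}

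Table~\ref{tab} lists the earlier bounds. The best dependence on $\eta$ is that of Ref.~\cite{fmm}. If one grants a discretization error $h^3$ with no growth in $\eta$, that bound becomes $\eta^{5/3}\epsilon^{-4/3}+\eta\epsilon^{-5/3}$. An extensive error $\eta h^3$ turns it into $\eta^2\epsilon^{-4/3}+\eta^{5/3}\epsilon^{-5/3}$. Theorem~\ref{thm:main} improves both exponents in either case.

\begin{table}[h]
\caption{Gate counts at constant overlap, omitting logarithms and arbitrarily small powers. The first five rows estimate the energy of a Hamiltonian discretized at smallest spacing $h$, in some cases in a periodic cell. $C_H$ is the cost of one block encoding, which addresses all $\eta$ registers.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ll}
Method & Gates\\ \hline
Adaptive grid~\cite{feniou} & $C_H(\eta h^{-2}+\eta^2h^{-1})/\epsilon$\\
Adaptive grid, transcorrelated~\cite{feniou} & $\alpha_UC_H(\eta h^{-2}+\eta^2h^{-1}+\eta^3)/\epsilon$\\
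Interaction picture~\cite{babbush,su} & $\eta^3h^{-1}/\epsilon$\\
Spectral amplification~\cite{sossa} & $(\eta^2h^{-3/2}+\eta^{5/2}h^{-1})/\epsilon$\\
Fast multipole method~\cite{fmm} & $(\eta h^{-2}+\eta^{5/3}h^{-1})/\epsilon$\\
Theorem~\ref{thm:main}, continuum & $\eta^{7/5}/\epsilon$
\end{tabular}
\end{ruledtabular}
\end{table}

Several tools come from elsewhere. Lemma~\ref{lem:cayley} is a transducer in the sense of Belovs, Jeffery and Yolcu~\cite{bjy}, built on the algebra of Peaceman--Rachford splitting~\cite{pr}. It is a variant of the Cayley transducers of Refs.~\cite{cgwz,root,liwang,mqsp}. In particular, Ref.~\cite{root} already controls the cost by a second moment, and Ref.~\cite{mqsp} gives each term of a sum its own port. Moving one charge and using the mean-value property is a known method for classical Coulomb gases~\cite{lry,thoma}. We also use the removal of an electron as in Ref.~\cite{hoho}, and Agmon's exponential weights~\cite{agmon}. Mixed regularity of electronic wavefunctions goes back to Yserentant~\cite{yserentant}. Our contributions are the splitting of Sec.~\ref{sec:split}, its bounds in Propositions~\ref{prop:comm} and~\ref{prop:cusp}, and the resulting algorithm.

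\section{Two-Level Space Discretization}\label{sec:split}

\subsection{Energy and Length Scales}

The algorithm narrows an energy window in stages, and each stage has its own splitting. Let $X\ge4$ be a power of four and put
\begin{equation}
\ell=X^{-1/2},\qquad \Pi_X=\mathbf 1(H\le E+X),\qquad \|O\|_X=\|O\Pi_X\|.
\end{equation}
The final stages have $X=O(1)$. All constants below are uniform in $X$.

In \emph{scaled units}, lengths are measured in multiples of $\ell$ and energies in multiples of $X$. Then $H=T+\ell V$, assumption (ii) still holds, and $0\le H-E\le1$ on the range of $\Pi_X$. This section uses scaled units. The coarse spacing $\delta$ is the largest power of two not exceeding $\eta^{-1/5}$.

\subsection{Coarse Kinetic and Coulomb Operators}

For the kinetic energy we use the fourth-order finite-difference stencil, whose symbol is
\begin{equation}
k_\delta(p)=\sum_{a=1}^3\frac{15-16\cos(\delta p_a)+\cos(2\delta p_a)}{12\delta^2}.
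\end{equation}
Taylor's theorem bounds its defect $d(p)=|p|^2/2-k_\delta(p)$ by
\begin{equation}\label{eq:d}
|d(p)|\lesssim\min(\delta^4|p|^6,|p|^2).
\end{equation}

For the potential we use a decomposition into scales of Fefferman--de la Llave type~\cite{fdl}. Let $\chi(x)=c_0e^{-\jb x}$ and $\chi_{L,y}(x)=\chi((x-y)/L)$. Define the radial function $\Gamma=\chi*\chi$, and fix $c_0$ by $\int_0^\infty\Gamma(r)\,dr=1$. Then
\begin{equation}\label{eq:scales}
\frac1r=\int_0^\infty\Gamma(r/L)\frac{dL}{L^2},\qquad
\Gamma(|x-x'|/L)=\int\chi_{L,y}(x)\chi_{L,y}(x')\frac{dy}{L^3}.
\end{equation}
With $L_{\max}$ a power of two in $[\eta^2,2\eta^2)$, the coarse kernel is
\begin{equation}\label{eq:vdelta}
v_\delta(r)=\int_\delta^{L_{\max}}\Gamma(r/L)\frac{dL}{L^2}+\frac{\Gamma(r/\delta)}{2\delta}.
\end{equation}
The last term makes the omitted short-range part integrate to zero over $\mathbb R^3$.

We discretize the $L$ integral by an $n_q$-point Gauss rule on each dyadic interval, and the $y$ integral by the trapezoidal rule on $(L/n_q)\mathbb Z^3$. This gives positive weights $\omega_L$ such that, uniformly in $x$ and $x'$,
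\begin{equation}\label{eq:quad}
\sum_{L,y}\omega_L\,\chi_{L,y}(x)\chi_{L,y}(x')=v_\delta(|x-x'|)+O(e^{-cn_q}/\delta).
\end{equation}
Both rules converge exponentially because their integrands are analytic. Indeed, $\chi$ is analytic and decays exponentially in a complex strip, and $\Gamma(z|x|)=z^3\int\chi(z(x-y))\chi(zy)\,dy$ is analytic and uniformly bounded for $|\arg z|<\pi/8$. We take $n_q=O(\log\eta)$, so that the error is $O(\eta^{-2})$.

Let the index $\nu$ run over all charges, with positions $r_\nu$. Put $z_\nu=1$ for an electron and $z_\nu=-Z_\alpha$ for a nucleus. Fix an efficiently computable smooth function $f$, supported in $[-2,2]$, with $f(t)=t^2$ on $[-1,1]$.

\begin{definition}[Clipped Coulomb potential]
With $Q_{L,y}=\ell\sum_\nu z_\nu\chi_{L,y}(r_\nu)$ and $b_L=\Lambda^{3/2}(1+L)^2$, set
\begin{equation}\label{eq:Vt}
\widetilde V=\frac1{2\ell}\sum_{L,y}\omega_L\,b_L^2\,f(Q_{L,y}/b_L)
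-\frac\ell2\Big[\eta\,v_\delta(0)+\sum_{\alpha,\beta}Z_\alpha Z_\beta\,v_\delta(|R_\alpha-R_\beta|)\Big].
\end{equation}
\end{definition}

The bracket is a constant. When every $|Q_{L,y}|\le b_L$, Eq.~\eqref{eq:quad} shows that $\widetilde V$ equals $\ell V$ with $1/r$ replaced by $v_\delta$, up to $O(1)$. In other configurations the clipping removes the large forces that a charge imbalance would create.

\subsection{Hamiltonian Representation}

We have the exact identity
\begin{equation}\label{eq:split}
H=A+B_T+B_V,\qquad A=\sum_ik_\delta(p_i)+\widetilde V,\qquad B_T=\sum_id(p_i),\qquad B_V=\ell V-\widetilde V.
\end{equation}
The coarse operator $A$ moves electrons only by multiples of $\delta$. The cusp terms $B_T$ and $B_V$ are diagonal in momentum and position respectively. Because of the clipping, $A$ has the commutator bounds of a short-range lattice model.

\begin{prop}\label{prop:comm}
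A nested commutator with $q\ge2$ entries, each equal to $\sum_ik_\delta(p_i)$ or to $\widetilde V$, has norm at most $C_q\,\eta\,\delta^{-2q}$.
\end{prop}

The proof is in Appendix~\ref{app:comm}.

\section{The Cusp Terms on Low-Energy States}

We first show that low-energy states screen the nuclei everywhere. In atomic units, let $U_r(y)=1/\max(|y|,r)$, the potential of a unit charge spread over a sphere of radius $r$. For an electron configuration define
\begin{equation}
\Phi(y)=\sum_\nu z_\nu U_1(y-r_\nu),\qquad Y(y)=\sum_j(U_\ell-U_1)(y-x_j),\qquad S=X+\sup_y|\Phi(y)|+\sup_yY(y).
\end{equation}
The function $S$ is large if the total potential is large somewhere, or if electrons crowd together somewhere.

\begin{lemma}[Screening]\label{lem:screen}
On antisymmetric wavefunctions, $H-E\ge cS-CX\Lambda$ as quadratic forms. For a constant $C_1$, it follows that $\|\mathbf 1(S>C_1X\Lambda)\|_X\lesssim e^{-c\Lambda}$.
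\end{lemma}

Each electron therefore moves in a potential of polylogarithmic local strength. This yields regularity bounds that are almost independent of the size of the molecule.

\begin{lemma}[Regularity]\label{lem:reg}
Let $\sigma=5/2-\kappa$ and $\mu(p)=\min(\jb p^\sigma,\delta^{1-\sigma}\jb p)$. In scaled units,
\begin{equation}
\|\jb{p_1}^\sigma\|_X+\|\mu(p_1)\mu(p_2)\|_X\lesssim\Lambda^C.
\end{equation}
\end{lemma}

When a cusp term is squared, the first bound controls the $\eta$ diagonal terms and the second controls the cross terms. Up to small powers of $\eta$, they contribute $\eta\delta$ and $\eta^2\delta^6$. Both are of order $\eta^{4/5}$.

\begin{prop}\label{prop:cusp}
In scaled units, $\|B_T\|_X+\|B_V\|_X\lesssim\eta^{2/5+\kappa}$. In atomic units the bound is $X\eta^{2/5+\kappa}$.
\end{prop}

These three statements are proved in Appendices~\ref{app:screen}--\ref{app:cusp}.

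\section{Quantum Algorithmic Analysis}

This section proves Theorem~\ref{thm:main}. We use atomic units and first describe a circuit on continuum wavefunctions. Section~\ref{sec:grid} transfers it to qubits.

\subsection{Recombining the Terms}

For a self-adjoint $B$, define the unitary Cayley transform $\Cay_\lambda(B)=(\lambda-iB)(\lambda+iB)^{-1}$. In the next lemma $\lambda$ plays the role of the block-encoding normalization, but it only has to bound each term on a subspace.

\begin{lemma}\label{lem:cayley}
Let $H-a=B_1+B_2+B_3$ on the domain of $H$, with $a$ real and each $B_k$ self-adjoint. Let $0<\Delta\le\lambda$ and $G=\Delta(\Delta+i(H-a))^{-1}$. Suppose that $\|B_kG\psi\|\le\lambda$ for each $k$ and all unit vectors $\psi$ in a subspace $\mathcal K$.

For $n$ a power of two, a circuit with $n$ controlled calls to each $\Cay_\lambda(B_k)$ implements $\Cay_\Delta(H-a)$ on $\mathcal K$ with error at most $5\sqrt{\lambda/(n\Delta)}$. It uses $O(\log n)$ ancillas and $O(n\log n)$ further gates.

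If the calls use a self-adjoint $B_3'$ in place of $B_3$, where $\|(B_3'-B_3)G\|\le\xi$, the error increases by at most $2\xi\sqrt n/\Delta$.
\end{lemma}

\begin{proof}
Put $B_0=a-H$, $\lambda_0=\Delta$ and $\lambda_k=\lambda$ for $k\ge1$. For a unit vector $\psi\in\mathcal K$, let $g=G\psi/\sqrt\Delta$ and
\begin{equation}
u_k^\pm=\sqrt{\lambda_k}\,g\pm iB_kg/\sqrt{\lambda_k},\qquad k=0,\dots,3.
\end{equation}
Then $u_0^-=\psi$ and $u_0^+=\Cay_\Delta(H-a)\psi$. For $k\ge1$ we have $\Cay_\lambda(B_k)u_k^+=u_k^-$.

Let $\mathcal R$ act on the index $k$, fixing the vector $(\sqrt{\lambda_k})_k$ and negating its orthogonal complement. Since $\sum_{k=0}^3B_kg=0$, the second part of $u^\pm$ lies in that complement. Hence $\mathcal Ru^-=u^+$. With $v=(u_1^-,u_2^-,u_3^-)$, the unitary $\mathcal U=(1\oplus\bigoplus_{k\ge1}\Cay_\lambda(B_k))\mathcal R$ therefore satisfies
\begin{equation}
\mathcal U(\psi\oplus v)=\Cay_\Delta(H-a)\psi\oplus v,\qquad
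\|v\|^2=\sum_{k=1}^3\Big(\lambda\|g\|^2+\frac{\|B_kg\|^2}\lambda\Big)\le\frac{6\lambda}\Delta.
\end{equation}

Following Ref.~\cite{bjy}, take an index register with $n$ public values and three private values. Spread $\psi$ uniformly over the public values. Apply $\mathcal U$ to each public value in turn, together with the private ones, and undo the spreading. If the private part initially held $v/\sqrt n$, the output would be exact and that part would be returned unchanged. Starting it at zero thus causes error at most $2\|v\|/\sqrt n$.

For the last claim, $\|(\Cay_\lambda(B_3')-\Cay_\lambda(B_3))(\lambda+iB_3)g\|\le2\|(B_3'-B_3)g\|$. Each of the $n$ steps of the exact run therefore changes by at most $2\xi/\sqrt{n\lambda\Delta}$.
\end{proof}

\subsection{Quantum Eigenvalue Processing}

Hardy's inequality gives $\|Vg\|\le3\eta^{3/2}\|\nabla g\|$. Consequently
\begin{equation}\label{eq:hardy}
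\|Vg\|\le\tfrac12\|Tg\|+9\eta^3\|g\|,\qquad -\tfrac92\eta^3\le E\le0.
\end{equation}
We locate $E$ by shrinking an interval, as in Ref.~\cite{lintong}. Stage $j$ starts from $E\in[a_j,a_j+4\Delta_j]$, with $\Delta_0=2\eta^3$ and $a_0=-4\Delta_0$. It runs a test that accepts if $E\le a_j+\Delta_j$ and rejects if $E\ge a_j+3\Delta_j$. We set $a_{j+1}=a_j$ on acceptance, $a_{j+1}=a_j+\Delta_j$ on rejection, and $\Delta_{j+1}=3\Delta_j/4$. Once $\Delta_j\le\epsilon/2$ we output the midpoint. There are $O(\log\Xi)$ stages.

The test uses $\Cay^{(j)}=\Cay_{\Delta_j}(H-a_j)$, whose phase at energy $E'\ge a_j$ is $-2\arctan((E'-a_j)/\Delta_j)$. Constant-precision phase estimation with a majority vote gives a \emph{filter} at any fixed level $l$. The filter raises a flag for $E'\le a_j+l\Delta_j$ and does not raise it for $E'\ge a_j+(l+1)\Delta_j$, each up to amplitude $\zeta$. It commutes with $H$ and makes $O(\log(1/\zeta))$ calls to $\Cay^{(j)}$.

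The circuit for test $j$ prepares $\phi$, applies the level-5 filters of stages $0,\dots,j-1$, and then applies the level-2 filter of stage $j$. Each filter is controlled on all earlier flags. Every level-5 filter passes $[E,E+\epsilon/2]$. So the amplitude for all flags to be raised is at least $\gamma(1-\zeta^2)^{(j+1)/2}$ if $E\le a_j+\Delta_j$. It is at most $\zeta$ if $E\ge a_j+3\Delta_j$.

We implement each $\Cay^{(i)}$ by Lemma~\ref{lem:cayley}.
\begin{itemize}
\item For $i=0$, use the terms $T-a_0$, $0$ and $V$. By Eq.~\eqref{eq:hardy}, the hypothesis holds on the whole space with $\lambda_0=C\eta^3$.
\item For $i\ge1$, let $X_i$ be the least power of four that is at least $\max(4,8\Delta_i)$. The preceding filter blocks energies above $a_{i-1}+6\Delta_{i-1}\le E+X_i$. The branch on which $\Cay^{(i)}$ acts is thus within $\zeta$ of the range of $\Pi_{X_i}$, which we take as $\mathcal K$. Use the terms $A-a_i$, $B_T$ and $B_V$ of Eq.~\eqref{eq:split} with $X=X_i$. Since $\|H-a_i\|_{X_i}\le2X_i$, Proposition~\ref{prop:cusp} bounds all three terms, and $\lambda_i=CX_i\eta^{2/5+\kappa}$ suffices.
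\end{itemize}
Take $n=O(\lambda_i/(\Delta_i\zeta^2))$, so that the error on $\mathcal K$ is at most $\zeta$. Each replacement then changes the ideal state by at most $3\zeta$. There are polylogarithmically many calls, so some $\zeta=\gamma/\mathrm{polylog}\,\Xi$ leaves the two amplitudes at least $0.8\gamma$ and at most $0.2\gamma$.

Amplitude estimation~\cite{bhmt} separates these cases with $\tO(1/\gamma)$ repetitions, reliably enough for a union bound over the stages. Since $X_i/\Delta_i\lesssim1/\epsilon$, the total number of calls to Cayley transforms of individual terms is
\begin{equation}\label{eq:calls}
\tO\big(\eta^{2/5+\kappa}\,\epsilon^{-1}\gamma^{-3}\big).
\end{equation}
It remains to implement each call with an error that is a sufficiently small inverse polynomial in $\Xi$.

\subsection{Encoding of the Terms}\label{sec:enc}

\emph{Diagonal terms.} We compute the value of the term, apply the corresponding phase and uncompute. Kinetic sums need a Fourier transform on each register and a tree of adders.

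In the potential term we replace $V$ by a regular function $V_\rho$. It is obtained by restricting Eq.~\eqref{eq:scales} to $\rho\le L\le1/\rho$ and applying the quadrature above with error $O(\rho)$. The omitted short-range kernel has $L^2(\mathbb R^3)$ norm $O(\rho^{1/2})$. Since $\Sob^2(\mathbb R^3)\subset L^\infty$, we get $\|(V-V_\rho)g\|\lesssim\eta^2\rho^{1/2}\|(1+T)g\|$. By Eq.~\eqref{eq:hardy} and the last part of Lemma~\ref{lem:cayley}, $\rho=1/\mathrm{poly}(\Xi)$ suffices.

Up to constants, both $V_\rho$ and $\widetilde V$ are sums over $(L,y)$ of a function of the smeared charge at $(L,y)$. We evaluate them by sorting, as is done for multipoles in Ref.~\cite{fmm}. Each charge writes one record $(L,y,z_\nu\chi_{L,y}(r_\nu))$ for each node with $|y-r_\nu|\le CL\log\Xi$. This gives $\tO(\eta)$ records, and the omitted tails are smaller than any chosen power of $1/\Xi$. A reversible sorting network~\cite{batcher} groups the records by $(L,y)$. A segmented parallel prefix sum yields the smeared charges. We apply the function at the last record of each group and add the results in a tree. This fixed circuit has $\tO(\eta)$ gates and qubits and polylogarithmic depth.

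\emph{Coarse term.} We use
\begin{equation}
\Cay_\lambda(A-a)=-1+2\lambda\int_0^\infty e^{-\lambda t}e^{-it(A-a)}\,dt.
\end{equation}
Truncate at $t=O(\lambda^{-1}\log\Xi)$ and discretize on $\mathrm{poly}(\Xi)$ equally spaced times, which suffices because $\|A-a\|\le\mathrm{poly}(\Xi)$. The result is a linear combination of unitaries of total weight about $3$. Its exponential weights are prepared by a product state on the bits of $t$. Robust oblivious amplitude amplification~\cite{gslw} implements the target unitary with $O(1)$ controlled evolutions.

For a product formula of fixed order $q$, the error of one step of length $s$ is $O(\alpha s^{q+1})$, where $\alpha$ is the sum of the norms of the nested commutators with $q+1$ entries~\cite{trotter}. Proposition~\ref{prop:comm} gives $\alpha\lesssim\eta(X\delta^{-2})^{q+1}$ in atomic units. Since $\lambda\gtrsim X\delta^{-2}$, the error with $r$ steps is $O(\eta(\log\Xi)^{q+1}r^{-q})$. For a large enough constant $q$, $r=O(\Xi^\kappa)$ steps suffice. Each step consists of $O(1)$ diagonal phases of the kind just described.

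\subsection{Wavefunction Representation and Total Cost}\label{sec:grid}

Each test circuit now consists of ancilla gates and of controlled phases $e^{i\theta(x)}$ and $e^{i\theta(p)}$. All phases have gradients bounded by $\mathrm{poly}(\Xi)$. For the kinetic Cayley transforms this holds because $\theta=-2\arctan(B(p)/\lambda)$, where $B(p)-|p|^2/2$ and its gradient are polynomially bounded.

\begin{lemma}\label{lem:grid}
Consider a circuit of at most $P$ such gates on $L^2(\mathbb R^{3\eta})$ and some qubits, with $|\nabla\theta|\le P$ and $\eta\le P$. Let its input be supported in $[-P,P]^{3\eta}$ and constant on the cells of a dyadic grid of spacing at least $1/P$. On a periodic dyadic grid with $\mathrm{poly}(P)$ points per axis, the same circuit with discrete Fourier transforms reproduces every outcome probability of the qubits to within $1/P$.
\end{lemma}

The proof is in Appendix~\ref{app:grid}. We take $P=\mathrm{poly}(\Xi)$, so each electron needs $O(\log\Xi)$ qubits. The state $\phi$ is refined to this grid by appending $|+\rangle$ qubits as low-order bits. Amplitude estimation is applied to the resulting finite circuit.

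Each call in Eq.~\eqref{eq:calls} costs $\tO(\eta\,\Xi^\kappa)$ gates and depth $\tO(\Xi^\kappa)$, and its workspace is reused. Replacing $\kappa$ by $\kappa/3$ proves Theorem~\ref{thm:main}. \qed

\section{Discussion and Outlook}

A block-encoding normalization cannot be smaller than half the spectral width, so it must grow with resolution, as discussed in Ref.~\cite{feniou}. The present algorithm never block-encodes $H$, and the resolution enters only through logarithms. The exponent $7/5$ comes from balancing the simulation rate $\delta^{-2}$ of the coarse lattice against the fluctuation $(\eta\delta)^{1/2}$ of the cusp terms. We do not claim that it is optimal. A unitary form of transcorrelation might reduce this fluctuation and lower the exponent.

The result has limitations. Our dependence on the overlap is $\gamma^{-3}$, whereas the methods of Table~\ref{tab} based on Hermitian phase estimation can reach $\gamma^{-1}$. The gain therefore requires that the overlap not be too small. We have not addressed the preparation of $\phi$. The screening proof treats neutral isolated molecules, and the constants depend on $Z_0$. Finally, the analysis is asymptotic. We report no simulations or resource estimates, and the hidden factors may be large at practical sizes.

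\appendix

\section{Proof of the Screening Lemma}\label{app:screen}

This appendix uses atomic units. We need the IMS localization formula~\cite{cfks}: for real Lipschitz functions with $\sum_k\theta_k^2=1$,
\begin{equation}\label{eq:ims}
\sum_k\langle\theta_ku,H\theta_ku\rangle=\langle u,Hu\rangle+\tfrac12\Big\langle u,\sum_k|\nabla\theta_k|^2u\Big\rangle.
\end{equation}
The sum may be replaced by an integral. The idea is to take an electron from a place of high potential and reinsert it at a place of low potential.

\subsection{Electrostatics of a Fixed Configuration}

An electron within distance $r\in[\ell,1/2]$ of $y$ contributes at least $1/(2r)$ to $Y(y)$. Thus a ball of radius $r\in[\ell,1]$ contains $O(rS)$ electrons, and a ball of radius $r\ge1$ contains $O(r^3S)$. Summing over dyadic shells gives, for the gradient in all electron coordinates at fixed $y$,
\begin{equation}\label{eq:gradx}
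|\nabla_x\Phi(y)|^2+|\nabla_xY(y)|^2\lesssim\sum_j\max(|y-x_j|,\ell)^{-4}\lesssim\ell^{-3}S.
\end{equation}
Taking suprema, $S$ is a bounded Lipschitz function with $|\nabla S|^2\lesssim\ell^{-3}S$ almost everywhere. We also have
\begin{equation}\label{eq:grady}
|\nabla_yY|\lesssim S/\ell,\qquad|\nabla_y\Phi|\lesssim S.
\end{equation}
The first bound is another shell sum. For the second, charges within distance $3$ of $y$ produce a potential and a field of size $O(S)$. The rest of $\Phi$ is harmonic and $O(S)$ in the ball of radius $2$ about $y$, so its gradient at $y$ is $O(S)$.

Put $P_i=\Phi(x_i)+Y(x_i)$ and $D=\max_iP_i-\inf\Phi$. We claim that
\begin{equation}\label{eq:SD}
S\le X+CD.
\end{equation}
Let $k\ge1$ be the largest number of electrons in a unit ball. Covering that ball by sets of diameter $1/2$ gives $k\lesssim\max_iY(x_i)\le D$. If $x_i$ is the electron nearest to $y$, then $|x_i-x_j|\le2|y-x_j|$ for all $j$. Hence $Y(y)\le2Y(x_i)+2k\lesssim D$.

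By neutrality and Newton's theorem, $\Phi$ has mean zero on large spheres. It also tends to zero at infinity, so it attains its supremum and its infimum. Away from the unit spheres centered on electrons, $\Phi$ is subharmonic. The maximum principle then gives a maximizer $y_*$ with $|y_*-x_i|=1$ for some $i$. Likewise, some minimizer lies on a unit sphere centered on a nucleus.

Let $\Phi_{\rm far}$ be the part of $\Phi$ due to charges farther than $3$ from $y_*$. The remaining part is $O(k)$ everywhere. So $\sup\Phi-\Phi_{\rm far}+Ck$ is nonnegative and harmonic in the ball of radius $2$ about $y_*$, and is $O(k)$ at $y_*$. By Harnack's inequality it is $O(k)$ at $x_i$. Thus $\sup\Phi\le P_i+Ck$, and $\sup|\Phi|\le\sup\Phi-\inf\Phi\lesssim D$. This proves Eq.~\eqref{eq:SD}.

\subsection{Moving One Electron}

A smooth dyadic partition in $S$ has localization error $O(|\nabla S|^2/S^2)=O(X)$. It therefore suffices to prove the form inequality for antisymmetric $u$ supported where $s\le S\le4s$. We may assume that $s$ exceeds a large constant, since otherwise $H\ge E$ is enough.

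Fix a small constant $\tau>0$. Let $\mathcal A$ be a $\tau$-net of the nuclear unit spheres, with $O(\eta/\tau^2)$ points. By Eq.~\eqref{eq:grady}, $\min_{a\in\mathcal A}\Phi(a)\le\inf\Phi+C\tau s$. Define
\begin{equation}
\theta_{ia}^2=\frac{e^{\beta(P_i-\Phi(a))}}{\sum_{i',a'}e^{\beta(P_{i'}-\Phi(a'))}},\qquad\beta=\frac{\ln(\eta|\mathcal A|)}{\tau s}.
\end{equation}
These weights have entropy at most $\ln(\eta|\mathcal A|)$, which gives the first bound below. The second follows from Eqs.~\eqref{eq:gradx} and~\eqref{eq:grady} and from $4s\ge X$:
\begin{equation}\label{eq:soft}
\sum_{i,a}\theta_{ia}^2\,(P_i-\Phi(a))\ge D-C\tau s,\qquad
\sum_{i,a}|\nabla\theta_{ia}|^2\lesssim\beta^2\Big(\frac{s^2}{\ell^2}+\frac s{\ell^3}\Big)\le C_\tau X\Lambda.
\end{equation}

\emph{Removal.} Let $H^{(i)}$ be the Hamiltonian of the electrons other than $i$. By (ii), the potential $\sum_\alpha Z_\alpha(|x-R_\alpha|^{-1}-U_1(x-R_\alpha))$ has bounded $L^2$ norm on every unit ball. It is therefore at most $|p|^2/2+C$ as a form~\cite{cfks}. Using also $1/r\ge U_\ell$ for the repulsion, we get
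\begin{equation}\label{eq:remove}
H\ge H^{(i)}+P_i-CX.
\end{equation}

\emph{Insertion.} Freeze the position and spin of electron $i$. Then $g=\theta_{ia}u$ is antisymmetric in the other electrons. Put $r=s^{-2/5}$, and let $\mathbb E$ average over $y$ in the shell $1\le|y-a|\le2$. Choose a Lipschitz function $0\le J\le1$ that vanishes on the unit ball and equals one outside radius $2$. Set
\begin{equation}
J_y=\prod_{j\ne i}J\big((x_j-y)/r\big),\qquad\widehat J_y=J_y/(\mathbb EJ_y^2)^{1/2}.
\end{equation}
Only $O(s)$ electrons lie near the shell. On the support of $g$ it follows that
\begin{equation}
\mathbb EJ_y^2\ge1-Csr^3\ge\tfrac12,\qquad
\mathbb E|\nabla\widehat J_y|^2\le\frac{\mathbb E|\nabla J_y|^2}{\mathbb EJ_y^2}\lesssim sr.
\end{equation}

The state $\widehat J_yg$ has no electron within $r$ of $y$. Add an electron in a radial orbital supported in this empty ball, and antisymmetrize. The terms have disjoint supports, so there are no exchange contributions. The variational principle and Newton's theorem give
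\begin{equation}\label{eq:trial}
E\|\widehat J_yg\|^2\le\big\langle\widehat J_yg,\big(H^{(i)}+Cr^{-2}+v(y)\big)\widehat J_yg\big\rangle,\qquad
v(y)=\sum_{j\ne i}\frac1{|y-x_j|}-\sum_\alpha Z_\alpha U_1(y-R_\alpha).
\end{equation}
We have $v\ge\Phi-1\ge-5s$. Newton's theorem and (ii) also give $\mathbb Ev\le\Phi(a)+C$. Applying $\widehat J_y^2\le1+Csr^3$ to the nonnegative function $v+5s$ yields $\mathbb E\widehat J_y^2v\le\Phi(a)+C+Cs^2r^3$. Now average Eq.~\eqref{eq:trial} and use Eq.~\eqref{eq:ims} for $H^{(i)}$. Since $r^{-2}=s^2r^3=s^{4/5}\ge sr$,
\begin{equation}\label{eq:insert}
\langle g,H^{(i)}g\rangle\ge\big\langle g,\big(E-\Phi(a)-Cs^{4/5}\big)g\big\rangle.
\end{equation}

Integrate over the frozen electron and sum over $i$ and $a$. Equations~\eqref{eq:ims}, \eqref{eq:soft}, \eqref{eq:remove} and~\eqref{eq:insert} give
\begin{equation}
\langle u,(H-E)u\rangle\ge\big\langle u,\big(D-C\tau s-Cs^{4/5}-C_\tau X\Lambda\big)u\big\rangle.
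\end{equation}
For small $\tau$ and large $s$, Eq.~\eqref{eq:SD} turns this into $H-E\ge cS-CX\Lambda$.

\subsection{Tail Bound}

Let $F=c'\ell^{3/2}S$, with $c'$ so small that $|\nabla F|^2\le cS$. Put $\mathsf m=\|e^F\|_X<\infty$. For a unit vector $g$ in the range of $\Pi_X$ and $u=e^Fg$,
\begin{equation}
\langle u,(H-E)u\rangle-\tfrac12\big\||\nabla F|u\big\|^2=\mathrm{Re}\,\langle u,e^F(H-E)g\rangle\le X\mathsf m^2.
\end{equation}
The inequality holds because $(H-E)g$ lies in the same range and has norm at most $X$. Hence $\langle u,(cS/2-CX\Lambda)u\rangle\le X\mathsf m^2$.

Choose $S_*=C'X\Lambda$ so that the bracket is at least $2X$ when $S\ge S_*$. Where $S<S_*$ we have $F\le F_*=c'\ell^{3/2}S_*$. Therefore $2X\|u\|^2\le X\mathsf m^2+CX\Lambda e^{2F_*}$. Taking the supremum over $g$ gives $\mathsf m^2\lesssim\Lambda e^{2F_*}$. Thus $\|\mathbf 1(S>2S_*)\|_X\lesssim\Lambda^{1/2}e^{-F_*}$. Since $F_*\gtrsim\Lambda$, Lemma~\ref{lem:screen} follows. \qed

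\section{Proof of the Regularity Lemma}\label{app:reg}

This appendix and the next two use scaled units.

\subsection{Good Configurations}

We consider three sets of electrons: all of them, all but the first, and all but the first two. Call such a set \emph{good} if the function $S$, formed in atomic units from it and from the nuclei, is at most $(C_1+1)X\Lambda$. Let $\bad$ indicate that the set in question is not good. Deleting an electron raises $S$ by at most one. By Lemma~\ref{lem:screen}, $\|\bad\|_X$ is therefore \emph{negligible}, meaning $O(\eta^{-k})$ for every $k$.

For a good set together with the nuclei, rescaling the bounds on $\Phi$ and $Y$ gives, for all $y$,
\begin{equation}\label{eq:good}
|\Theta(y)|\lesssim\Lambda,\qquad\ell\sum_{|r_\nu-y|\le1}|z_\nu|\lesssim\Lambda,\qquad\text{where }\ \Theta(y)=\ell\sum_\nu z_\nu U_1(y-r_\nu).
\end{equation}
For an arbitrary set the same bounds hold with $\eta$ in place of $\Lambda$. This also applies to every one-particle estimate that we derive from them.

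Write $1/|x|=u(x)+u^\sharp(x)$, where $u$ is supported in the unit ball and $u^\sharp$ is smooth. The potential of the set is
\begin{equation}
v(x)=\ell\sum_\nu\frac{z_\nu}{|x-r_\nu|}=v_0(x)+\ell\sum_\nu z_\nu u(x-r_\nu).
\end{equation}
By Eq.~\eqref{eq:good}, $v_0-\Theta$ and $\nabla^2v_0$ are $O(\Lambda)$. Hence $|v_0|+|\nabla v_0|\lesssim\Lambda$, and multiplication by $v_0$ has norm $O(\Lambda)$ on $\Sob^t$ for $0\le t\le1$.

For the singular part we use three standard facts about functions $\psi$ on $\mathbb R^3$.
\begin{itemize}
\item Since $\sigma-2<1/2$, we have $u\in\Sob^{\sigma-2}$. The Sobolev product rule then gives $\|u\psi\|_{\Sob^{\sigma-2}}\lesssim\|\psi\|_{\Sob^2}$.
\item Hardy's inequality gives $\|u\psi\|\lesssim\|\psi\|_{\Sob^1}$.
\item For a smooth partition of unity by lattice translates $\vartheta_a$, the quantities $\|\psi\|_{\Sob^t}^2$ and $\sum_a\|\vartheta_a\psi\|_{\Sob^t}^2$ are comparable~\cite{triebel}.
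\end{itemize}
Each $\vartheta_a$ meets translates of $u$ of total weight $\ell\sum|z_\nu|\lesssim\Lambda$. Therefore
\begin{equation}\label{eq:mult}
\|v\psi\|\lesssim\Lambda\|\psi\|_{\Sob^1},\qquad
\|v\psi\|_{\Sob^{\sigma-2}}\lesssim\Lambda\|\psi\|_{\Sob^2},\qquad
\ell^2\sum_\nu\|u(\cdot-r_\nu)\psi\|^2_{\Sob^{\sigma-2}}\lesssim\Lambda\|\psi\|^2_{\Sob^2}.
\end{equation}
Split $\psi$ in momentum at $\jb p=1/\delta$. Apply the second bound to the low part. To the high part apply the dual of the first, $\|v\psi\|_{\Sob^{-1}}\lesssim\Lambda\|\psi\|$. This gives
\begin{equation}\label{eq:multmu}
\|\mu(p)\jb p^{-2}v\psi\|\lesssim\Lambda\|\mu(p)\jb p^{2-\sigma}\psi\|.
\end{equation}
We apply these estimates in one electron coordinate with the others frozen, and then integrate.

\subsection{One Electron}

Removing electrons cannot lower the ground-state energy, since they can be put back far away at arbitrarily small cost. So $H^{(1)}-E\ge0$, and this operator commutes with $p_1$. With $T_1=|p_1|^2/2$ we have $1+T_1+H^{(1)}-E=1+H-E-v(x_1)$. For any multiplier $m(p_1)\ge0$ it follows that
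\begin{equation}\label{eq:boot}
\|m(1+T_1)\|_X\le2\|m\|_X+\|m\,v(x_1)\|_X.
\end{equation}

First use Eq.~\eqref{eq:mult} with $\eta$ in place of $\Lambda$. The choice $m=1$ gives $\|\jb{p_1}^2\|_X\lesssim\eta\|\jb{p_1}^2\|_X^{1/2}$, so this finite norm is $O(\eta^2)$. The choice $m=\jb{p_1}^{\sigma-2}$ then gives $\|\jb{p_1}^\sigma\|_X\lesssim\eta^3$. If $\bad$ does not involve electron 1, it commutes with $p_1$, and H\"older's inequality shows that
\begin{equation}\label{eq:badp}
\|\bad\jb{p_1}^2\|_X\le\|\bad\|_X^{1-2/\sigma}\,\|\jb{p_1}^\sigma\|_X^{2/\sigma}\quad\text{is negligible.}
\end{equation}
Repeat the last use of Eq.~\eqref{eq:boot}, now treating good and bad configurations separately:
\begin{equation}
\|\jb{p_1}^\sigma\|_X\lesssim\Lambda\|\jb{p_1}^2\|_X\le\Lambda\|\jb{p_1}^\sigma\|_X^{2/\sigma}.
\end{equation}
Since $\sigma>2$, this proves $\|\jb{p_1}^\sigma\|_X\lesssim\Lambda^C$.

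\subsection{Two Electrons}

Write $\mu_i=\mu(p_i)$ and set
\begin{equation}
\mathsf a=\|\mu_1\mu_2\|_X,\qquad\mathsf a'=\|\mu_1\jb{p_1}^{2-\sigma}\mu_2\|_X,\qquad m=\frac{\mu_1\mu_2}{1+T_1+T_2}.
\end{equation}
Now $v$ and $\bad$ refer to electrons $3,\dots,\eta$. We have $\mu_1\mu_2\le\delta^{2-2\sigma}(\jb{p_1}^2+\jb{p_2}^2)$. So $\mathsf a$ is finite, and $\|\bad\mu_1\mu_2\|_X$ is negligible by Eq.~\eqref{eq:badp}. Removing two electrons as in Eq.~\eqref{eq:boot}, and using their symmetry, gives
\begin{equation}\label{eq:two}
\mathsf a\le2\|m\|_X+2\|m\,v(x_1)\|_X+\|m\,\ell u^\sharp(x_1-x_2)\|_X+\|m\,\ell u(x_1-x_2)\|_X.
\end{equation}

Since $m\lesssim\mu_1\jb{p_1}^{-2}\mu_2$, the first term is $O(\mathsf a')$. By Eq.~\eqref{eq:multmu} the second is $O(\Lambda\mathsf a'+1)$.

For the third term, $m(p_1+q,p_2-q)\lesssim\jb q^7m(p_1,p_2)$. The Fourier transform of $u^\sharp$ is a Schwartz function divided by $|q|^2$, so it is integrable against $\jb q^7$. This term is therefore $O(\|m\|_X)$.

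For the fourth term, let $P=\max(\jb{p_1},\jb{p_2})$. Then $m\lesssim\min(P,1/\delta)^{2\sigma-2}\le\delta^{-\sigma}P^{\sigma-2}$. For a unit vector $g$ in the range of $\Pi_X$, antisymmetry gives
\begin{equation}
\|\jb{p_1}^{\sigma-2}\ell u(x_1-x_2)g\|^2=\frac{\ell^2}{\eta-1}\sum_{j\ge2}\|\jb{p_1}^{\sigma-2}u(x_1-x_j)g\|^2\lesssim\frac{\Lambda^C}\eta.
\end{equation}
The last step uses the third bound of Eq.~\eqref{eq:mult}, the one-electron estimate and Eq.~\eqref{eq:badp}. The same holds with $p_2$ in place of $p_1$. Since $\delta^{-\sigma}\lesssim\eta^{1/2}$, the fourth term is $O(\Lambda^C)$.

We have shown that $\mathsf a\lesssim\Lambda\mathsf a'+\Lambda^C$. Splitting at $\jb{p_1}=R$ gives $\mathsf a'\le R^{2-\sigma}\mathsf a+R^2\|\mu_2\|_X$. Take $R=(C\Lambda)^{1/(\sigma-2)}$ with $C$ large, and absorb the term in $\mathsf a$. Then $\mathsf a\lesssim\Lambda^C$. \qed

\section{Norms of the Cusp Terms}\label{app:cusp}

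Let $g$ be a unit vector in the range of $\Pi_X$. We show that
\begin{equation}\label{eq:goal}
\|B_Tg\|^2+\|B_Vg\|^2\lesssim\Lambda^C\big(\eta\,\delta^{2\sigma-4}+\eta^2\delta^{4\sigma-4}\big).
\end{equation}
The right side is $O(\Lambda^C\eta^{4/5+4\kappa/5})$, which proves Proposition~\ref{prop:cusp}.

\subsection{Kinetic Term}

Equation~\eqref{eq:d} implies $|d(p)|\lesssim\delta^{\sigma-2}\jb p^\sigma$ and $|d(p)|\lesssim\delta^{2\sigma-2}\mu(p)^2$. By symmetry,
\begin{equation}
\|B_Tg\|^2=\eta\|d(p_1)g\|^2+\eta(\eta-1)\langle g,d(p_1)d(p_2)g\rangle.
\end{equation}
Lemma~\ref{lem:reg} gives the required bound.

\subsection{Reduction to a Short-Range Kernel}

We first check that clipping does not affect good configurations. For $L\le1$, Eq.~\eqref{eq:good} gives $|Q_{L,y}|\lesssim\Lambda$. For $L\ge1$, let $\bar\chi_\nu$ be the mean of $\chi_{L,y}$ on the unit sphere about $r_\nu$. Poisson's equation gives
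\begin{equation}
\Big|4\pi\ell\sum_\nu z_\nu\bar\chi_\nu\Big|=\Big|\int\Theta\,\nabla^2\chi_{L,y}\Big|\lesssim\Lambda L.
\end{equation}
Moreover $|\bar\chi_\nu-\chi_{L,y}(r_\nu)|\lesssim\chi_{L,y}(r_\nu)/L$ and $\ell\sum_\nu|z_\nu|\chi_{L,y}(r_\nu)\lesssim\Lambda L^3$. Hence $|Q_{L,y}|\lesssim\Lambda(1+L)^2$ for all $L$. This is below $b_L$ once $\eta$ exceeds a constant.

In any configuration, clipping changes $\widetilde V$ by $O(\eta^2/\delta)$, because $|f(t)|\lesssim t^2$. Since $\|\bad\|_X$ is negligible, clipping contributes $O(1)$ to $\|B_Vg\|$. For bounded $\eta$ the same conclusion is immediate.

By Eqs.~\eqref{eq:scales} and~\eqref{eq:vdelta},
\begin{equation}
\frac1r-v_\delta(r)=\left[\int_0^\delta\Gamma(r/L)\frac{dL}{L^2}-\frac{\Gamma(r/\delta)}{2\delta}\right]+O(\eta^{-2}).
\end{equation}
The bracket is $O(e^{-r/(4\delta)}/r)$. Its integral over $\mathbb R^3$ is $(\delta^2/2-\delta^2/2)\int_{\mathbb R^3}\Gamma=0$. Restrict it to the unit ball, subtract its mean there, and call the result $w$. This changes it uniformly by $O(e^{-1/(4\delta)})$, and
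\begin{equation}\label{eq:w}
\int w=0,\qquad\|w\|_{L^2}\lesssim\delta^{1/2},\qquad\|w\|_{L^{3/2}}\lesssim\delta,\qquad\int|x|^t|w|\lesssim\delta^{2+t}\quad(0\le t\le1).
\end{equation}
Thus $\|B_Vg\|\le\|\sum_iW_ig\|+C$, where
\begin{equation}
W_i=\frac\ell2\sum_{j\ne i}w(x_i-x_j)-\ell\sum_\alpha Z_\alpha w(x_i-R_\alpha).
\end{equation}

\subsection{Second Moment}

Let $\widehat W_i$ be the sum of the absolute values of the terms in $W_i$. Let $W_i^{(j)}$ be $W_i$ without the term for electron $j$. Then
\begin{equation}
|W_iW_j-W_i^{(j)}W_j^{(i)}|\le\tfrac\ell2|w(x_i-x_j)|\,(\widehat W_i+\widehat W_j).
\end{equation}
Summed over $i\ne j$, the right side is at most $2\sum_i\widehat W_i^2$. Hence
\begin{equation}\label{eq:second}
\Big\|\sum_iW_ig\Big\|^2\le3\eta\|\widehat W_1g\|^2+\eta^2\big|\langle g,W_1^{(2)}W_2^{(1)}g\rangle\big|.
\end{equation}
When electrons $2,\dots,\eta$ are good, $\widehat W_1$ has $L^2$ norm $O(\Lambda\delta^{1/2})$ on every unit cube in $x_1$. Sobolev embedding gives $\|\widehat W_1\psi\|\lesssim\Lambda\delta^{1/2}\|\psi\|_{\Sob^2}$. By Lemma~\ref{lem:reg} and Eq.~\eqref{eq:badp}, the first term of Eq.~\eqref{eq:second} is $O(\Lambda^C\eta\delta)$.

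For the second term, split a one-electron function as $\psi=\psi_<+\psi_>$ at $\jb p=1/\delta$. Let $n_<$ be the $\Sob^\sigma$ norm of $\psi_<$, and $n_>$ the $\Sob^1$ norm of $\psi_>$, both localized near a charge $r_\nu$. We use Eq.~\eqref{eq:w} and the embeddings $\Sob^\sigma\subset C^{0,\sigma-3/2}$ and $\Sob^1\subset L^6$. Because $\int w=0$, we may subtract $|\psi_<(r_\nu)|^2$ from $|\psi_<|^2$. This gives
\begin{equation}
\Big|\int w(x-r_\nu)|\psi(x)|^2dx\Big|\lesssim\delta^{\sigma+1/2}n_<^2+\delta^{3/2}n_<n_>+\delta n_>^2
\lesssim\delta^{\sigma+1/2}\big(n_<^2+\delta^{2-2\sigma}n_>^2\big).
\end{equation}
Sum over the charges with Eq.~\eqref{eq:good}, and note that $\sigma+1/2\ge2\sigma-2$. When electrons $3,\dots,\eta$ are good, we obtain $\|\mu_1^{-1}W_1^{(2)}\mu_1^{-1}\|\lesssim\Lambda\delta^{2\sigma-2}$ as an operator on electron 1. The same holds for $W_2^{(1)}$ on electron 2. The two operators act on different tensor factors, so
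\begin{equation}
\big|\langle g,W_1^{(2)}W_2^{(1)}g\rangle\big|\lesssim\delta^{4\sigma-4}\big(\Lambda^2\|\mu_1\mu_2\|_X^2+\eta^2\|\bad\mu_1\mu_2\|_X^2\big)\lesssim\Lambda^C\delta^{4\sigma-4}.
\end{equation}
This proves Eq.~\eqref{eq:goal}. \qed

\section{Commutators of the Coarse Operator}\label{app:comm}

The operator $k_\delta(p_i)$ is a combination of $O(1)$ translations by at most $2\delta$, with coefficients $O(\delta^{-2})$. The space $L^2(\mathbb R^{3\eta})$ is a direct integral over cosets of the lattice $(\delta\mathbb Z^3)^\eta$. On each coset, a nested commutator is a Hermitian or anti-Hermitian matrix. Its norm is at most its largest absolute row sum.

Fix a row $x$. It involves $\widetilde V$ only at configurations $x+s$ in which at most $q$ electrons have moved, each by at most $2q\delta$. For a set $I$ of electrons, let $s_I$ keep only their displacements. Define
\begin{equation}
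u_I(s_I)=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\,\widetilde V(x+s_J)
\end{equation}
if $|s_i|\le2q\delta$ for all $i\in I$, and $u_I=0$ otherwise. This vanishes when $s_i=0$ for some $i\in I$. By inclusion--exclusion, replacing $\widetilde V$ by $\sum_{|I|\le q}u_I$ leaves row $x$ unchanged.

Consider one term $(L,y)$ of Eq.~\eqref{eq:Vt} and write $\chi_j=\chi_{L,y}(x_j)$. Since $L\ge\delta$, moving electron $j$ changes $Q_{L,y}$ by $O(\ell\chi_j\delta/L)$. Here constants may depend on $q$. The $k$-th derivative of $Q\mapsto b_L^2f(Q/b_L)$ is $O(b_L^{2-k})$. For $|I|=k\ge1$, this term therefore contributes to $\|u_I\|_\infty$ at most
\begin{equation}
C\,\frac{\omega_L}\ell\,b_L^{2-k}\prod_{j\in I}\frac{\ell\chi_j\delta}L.
\end{equation}
The contribution vanishes unless $|Q_{L,y}(x)|\lesssim b_L$. In that case assumption (ii) gives
\begin{equation}
\ell\sum_j\chi_j\lesssim b_L+(1+L)^3\lesssim b_L(1+L).
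\end{equation}
We also have $\delta(1+L)/L\le2$, and the sum of $\omega_L\chi_i$ over the nodes in one dyadic interval is $O(1/L)$. Therefore
\begin{equation}
\sum_{I\ni i,\ |I|=k}\|u_I\|_\infty\lesssim\sum_{L,y}\omega_L\chi_i\,\frac{b_L}{1+L}\Big(\frac{\delta(1+L)}L\Big)^k
\lesssim\Lambda^{3/2}\big(\delta^{-1}+\log\eta\big)\lesssim\delta^{-2}.
\end{equation}

Both operators are now sums of terms on at most $q$ electrons, apart from the constant $u_\emptyset$. The row-sum norms of the terms touching any one electron add up to $O(\delta^{-2})$, and this norm is submultiplicative. Expand the nested commutator. The innermost entry contributes $O(\eta\delta^{-2})$. Each further entry must touch one of the at most $q^2$ electrons already involved, so it contributes a factor $O(\delta^{-2})$. This proves Proposition~\ref{prop:comm}. \qed

\section{Transfer to a Finite Grid}\label{app:grid}

Translating the input $\phi$ by $t$ along one axis changes it by at most $2\sqrt{P|t|}$ in norm. Mollification thus gives a unit vector $\phi'$ within $1/(20P)$ of $\phi$ such that $\||x|\phi'\|+\||p|\phi'\|\le\mathrm{poly}(P)$. Each gate raises each of these norms by at most $P$. They therefore stay below some $P'=\mathrm{poly}(P)$ throughout the run on $\phi'$.

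Choose powers of two $h$ and $D$ for the spacing and the side of the grid. In each position phase, reduce every coordinate modulo $D$ into $[-D/2,D/2)$ and round it down to a multiple of $h$. In each momentum phase, reduce modulo $2\pi/h$ into $[-\pi/h,\pi/h)$ and round down to a multiple of $2\pi/D$. By the gradient bound and Markov's inequality, each replacement changes the state by $O((P\sqrt\eta+P')(h+1/D))$. For polynomially large $1/h$ and $D$, the total change is at most $1/(20P)$. We now restore the input $\phi$. The original and modified circuits have outputs within $3/(20P)$ on it.

The modified momentum phases are periodic, so they preserve functions that are constant on cells of side $h$. The modified position phases do so too. The circuit thus acts on the lattice $(h\mathbb Z)^{3\eta}$, where it commutes with translations by $D$.

Decompose into Bloch components $e^{ik\cdot x}u(x)$, with $k\in[0,2\pi/D)^{3\eta}$ and $u$ periodic. Because momenta are rounded down, the circuit acts on $u$ exactly as the finite circuit does, for every $k$. Its input is $u=e^{-ik\cdot x}\phi$, which is within $O(\eta P/D)$ of $\phi$. Outcome probabilities are averages over $k$. Taking $D$ large enough proves Lemma~\ref{lem:grid}. \qed

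\end{document}
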